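\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.2cm,2.2cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\bp}{\mathbf{p}}

\title{\bf Last Car Decomposition of Maps of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Contat's last car decomposition from planar quadrangulations and triangulations to maps of any genus with any face degrees. This gives a direct bijection for the KP equation of maps, and bijections for the Goulden--Jackson and Carrell--Chapuy recurrences in all genera. We deduce an exact uniform sampler, running in expected polynomial time, for triangulations and quadrangulations of any given genus. We also obtain a closed recurrence for maps with prescribed face degrees which need not be bipartite.
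\end{abstract}

\section{Introduction}

Tutte's method of erasing the root edge \cite{Tut63} counts maps on any orientable surface \cite{WL72}, provided that one keeps track of an unbounded number of boundaries. Much shorter recurrences come from integrable hierarchies, but their proofs are algebraic and do not say how to build a map from smaller ones. We explain such recurrences in every genus by extending the last car decomposition, which Contat \cite{Con22} introduced for planar quadrangulations and triangulations.

\paragraph{Enumeration of maps.}
A \emph{map} is a connected closed oriented surface obtained by gluing in pairs the sides of finitely many polygons, its \emph{faces}. Loops and multiple edges are allowed. We treat two models together.
\begin{itemize}
\item In the \emph{general model}, the \emph{size} of a face is its degree and each vertex has weight $x$. We put $s=2$.
\item In the \emph{bipartite model}, the vertices are properly coloured white and black, with weights $x$ and $y$, and the size of a face is half its degree. We put $s=1$.
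\end{itemize}
Thus $s$ is the size of a digon. A \emph{root} is a side of a face, oriented along the contour of that face. In the bipartite model it must go from white to black. In both models a face of size $k$ has $k$ possible roots.

Let $T_n(x)$ count rooted triangulations with $2n$ faces, and let $Q_n(x,y)$ count rooted bipartite quadrangulations with $n$ faces. For $n=0$ we count the single edge, so $T_0=x^2$ and $Q_0=xy$. All genera are included, and a map of genus $g$ in either family has $n+2-2g$ vertices. Put $Q_{-1}=0$, $U_0=x$ and $U_m=(6m-2)T_{m-1}$ for $m\geq1$. From the KP equation, Goulden and Jackson \cite{GJ08} and Carrell and Chapuy \cite{CC15} respectively derived, for $n\geq 1$,
\begin{align}
(n+1)T_n&=2n(3n-2)U_{n-1}+\sum_{i+j=n}U_iU_j,\label{eq:GJ}\\
(n+1)Q_n&=2(2n-1)(x+y)Q_{n-1}+(2n-3)(n-1)(2n-1)Q_{n-2}\notag\\
&\qquad+3\sum_{i+j=n-2}(2i+1)(2j+1)Q_iQ_j.\label{eq:CC}
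\end{align}
Louf \cite{Lou21} later used the Toda equation to count bipartite maps with prescribed face degrees, and Bonzom \cite{Bon26} found other recurrences for bipartite maps with bounded degrees.

The problem of proving \eqref{eq:GJ} and \eqref{eq:CC} bijectively is raised in \cite{CC15,Lou19,Lou21}. To our knowledge it has been solved only in special cases. Chapuy, F\'eray and Fusy \cite{CFF13} treated the one-face case of \eqref{eq:CC}, which is the Harer--Zagier recurrence. Louf \cite{Lou19} treated the planar case of both formulas and sketched the case of triangulations with two vertices. Schabanel \cite{Sch25} treated the planar case of the formula of \cite{Lou21}.

\paragraph{Parking and the last car.}
Lackner and Panholzer \cite{LP16} decompose a parking function on a tree by withdrawing the car that parks last. Contat observed that the perimeters met when a planar map is peeled edge by edge form a labelled tree, whose labels behave like a flux of cars. Withdrawing a car then amounts to lowering the labels by one along a branch, and cutting wherever a zero appears.

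In positive genus there is no such tree, since the two boundaries created by erasing an edge may be glued together later. We therefore follow a single boundary and keep the others in a waiting list. A parity rule, modelled on Hirota's bilinear derivatives \cite{Hir04}, tells us which boundary to follow. The available moves then do not depend on the current perimeter, and this is all that the last car argument needs.

Some of these ingredients have precedents. Budd \cite{Bud16} describes the perimeter in the planar peeling process by a random walk. Chapuy and Do\l\k{e}ga \cite{CD22} encode root-edge deletion by operators that act on the degrees of the other faces. Borot, Giacchetto and Merkens \cite{BGM26} iterate Tutte's decomposition until the topology changes, and so prove the topological recursion bijectively.

\paragraph{Arbitrary face degrees.}
A \emph{boundary} is a distinguished rooted face, not necessarily simple. The other faces are \emph{internal}, and an internal face of size $k$ has weight $q_k$. For a non-empty list $\bp=(p_1,\dots,p_m)$ of positive integers, let $\M_{\bp}$ be the set of maps of any genus with $m$ ordered boundaries of sizes $p_1,\dots,p_m$. Let $W_{\bp}$ be its generating series. Each monomial in the $q_k$ has a polynomial coefficient in $W_\bp$, and the weight of a map determines its genus by Euler's formula.

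We write $F^{\pm}$ for the series $F$ with every vertex weight shifted by $\pm1$, and $\Delta F=F^+-F$. Then $\Delta W_\bp$ counts the set $\M^\bullet_\bp$ of maps of $\M_\bp$ with a non-empty set of \emph{marked} vertices, where a marked vertex has weight~$1$. If $\E$ multiplies the weight of a map by its number of edges, then
\begin{equation}\label{eq:local}
W_{\bp,k}=k\,\partial_{q_k}W_\bp,\qquad W_{\bp,s}=s\,\E W_\bp .
\end{equation}
The first identity roots an internal face, and the second collapses a digon to an edge.

We write $m\mathcal A$ for $m$ disjoint copies of a set $\mathcal A$. A bijection is \emph{direct}, and denoted by $\simeq$, if it preserves weights and can be computed in both directions in $O(e^2)$ elementary operations on objects with $e$ edges.

\begin{theorem}\label{thm:main}
In both models and for every $p\geq1$, the last car decomposition is a direct bijection
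\[
\M^\bullet_{p+1}\;\simeq\;(\M^\bullet_p\times\M^\bullet_1)\sqcup\M^\bullet_{p,1}\sqcup2\M_{p,1}.
\]
In particular,
\begin{equation}\label{eq:main}
\Delta W_{p+1}=\Delta W_p\,\Delta W_1+W_{p,1}+W_{p,1}^+ .
\end{equation}
\end{theorem}

For bipartite quadrangulations and $p=1$, this reads
\begin{equation}\label{eq:quad}
\Delta Q_n=\sum_{i+j=n-1}\Delta Q_i\,\Delta Q_j+(2n-1)\big(Q_{n-1}+Q_{n-1}^+\big),\qquad n\geq1 .
\end{equation}
Theorem~1 of \cite{Con22} is the leading coefficient of \eqref{eq:quad} at $y=x$. The same decomposition also gives equations which close for any face degrees.

\begin{theorem}\label{thm:toda}
In both models,
\begin{equation}\label{eq:toda}
W_{1,2}=W_{1,1}\big(W_1^+-W_1^-\big),\qquad W_{1,1,1}=W_{1,1}\big(W_1^+-2W_1+W_1^-\big).
\end{equation}
In the general model, $W_2-x^2$ is the series of rooted maps, and
\begin{equation}\label{eq:system}
\begin{aligned}
2\,\E W_1&=W_{1,1}\big(W_1^+-W_1^-\big),\\
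2\,\E W_{1,1}&=W_{1,1}\big(W_2^+-2W_2+W_2^-\big),\\
\Delta W_2&=(\Delta W_1)^2+W_{1,1}+W_{1,1}^+ .
\end{aligned}
\end{equation}
Starting from the planar maps with at most one internal face, the system \eqref{eq:system} determines the coefficients of any monomial in the $q_k$ from those of its divisors.
\end{theorem}

In particular, $d$-angulations of all genera are counted by a closed recurrence for every $d$, even or odd. For triangulations, the first line of \eqref{eq:system} reads
\begin{equation}\label{eq:tri}
(6n+4)T_n=\sum_{i+j=n}U_i\big(T_j^+-T_j^-\big),
\end{equation}
and its leading coefficient is Theorem~2 of \cite{Con22}. In the bipartite model, the second equation of \eqref{eq:toda} is Louf's formula \cite{Lou21}. Applied to maps without marks, the decomposition gives the KP equation.

\begin{theorem}\label{thm:KP}
In both models there is a direct bijection
\[
8\M_{3,1}\;\simeq\;6\M_{2,2}\sqcup2\M_{1,1,1,1}\sqcup12(\M_{1,1}\times\M_{1,1}).
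\]
It proves the KP equation $4W_{3,1}=3W_{2,2}+W_{1,1,1,1}+6W_{1,1}^2$ for all genera and all face degrees.
\end{theorem}

As equalities of series, \eqref{eq:main}, \eqref{eq:toda} and the KP equation belong to the known integrable structure of maps and matrix models \cite{GMMMO91,GJ08}. Our contribution is the decomposition behind them, together with the consequences below. We have not found the recurrence \eqref{eq:system} for non-bipartite maps in the literature.

\paragraph{Quadrangulations and triangulations.}
Each side of \eqref{eq:GJ} or \eqref{eq:CC} describes a weighted set: sums are disjoint unions, products are Cartesian products, and integer factors are numbers of copies.

\begin{theorem}\label{thm:rec}
For every $n\geq1$ there is an explicit weight-preserving bijection between $12$ copies of the left side and $12$ copies of the right side of \eqref{eq:GJ}. The same holds for \eqref{eq:CC} with $4$ copies. Each of these bijections is obtained by iterating a direct bijection, and for each fixed weight the average number of iterations is less than $4$.
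\end{theorem}

Uniform maps whose genus is proportional to their size are much studied \cite{BL21}, but we know of no earlier way to sample them exactly in polynomial time, except in cases such as one-face maps \cite{CFF13}.

\begin{theorem}\label{thm:sample}
There is a randomized algorithm which, given $n$ and $g$, returns an exactly uniform rooted triangulation of genus $g$ with $2n$ faces, whenever one exists. Its expected running time is bounded by a polynomial in $n$ which does not depend on $g$. The same holds for rooted bipartite quadrangulations with $n$ faces, and for rooted maps with $n$ edges.
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:one}, Theorems~\ref{thm:toda} and~\ref{thm:KP} in Section~\ref{sec:several}, and the last two theorems in Section~\ref{sec:rec}.

\section{``Last car'' decomposition in arbitrary genus}\label{sec:one}

\subsection{Peeling one edge}

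We recall Tutte's operation. Write the contour of a face as a cyclic word in its sides, and the contour of a boundary as a word starting at its root. From now on we allow boundaries of size $0$, which are isolated vertices. Take a boundary of size $p\geq1$ with root $h$, let $\bar h$ be the side glued to $h$, and erase this edge.
\begin{itemize}
\item \emph{Merge.} If the boundary is $hA$ and $\bar h$ lies in another face $\bar hB$ of size $k$, we obtain one boundary $BA$ of size $p+k-s$. The map stays connected.
\item \emph{Split.} If the boundary is $hB\bar hC$, we obtain a \emph{left} boundary $C$ and a \emph{right} boundary $B$, whose sizes add up to $p-s$. The map either stays connected or falls into two pieces. In the bipartite model we root $B$ at its second side, and an isolated vertex is white if it is on the left and black if it is on the right.
\end{itemize}
No vertex is lost. A merge can be undone in exactly one way given $k$ and, if the other face was a boundary, the position of its root among $k$ possibilities. A split can be undone in exactly one way given which boundary is left and which is right.

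The following objects are designed so that, after a split, one of the two boundaries can be singled out without losing information.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{\textbf{Configurations.}
Let $\mu$ and $\nu$ be finite lists of non-negative integers. An element of $\D(\mu;\nu)$ is a finite disjoint union of maps, with a set of marked vertices, an ordered list of \emph{active} boundaries of sizes $\mu$ and an ordered list of \emph{passive} boundaries of sizes $\nu$. We require that:
\begin{itemize}
\item every component contains a boundary;
\item \emph{(parity rule)} every component with no marked vertex contains an even number of active boundaries and carries a \emph{spin}, which is either left or right.
\end{itemize}
Marked vertices have weight $1$. The other vertices and the internal faces keep their weights. In the bipartite model an isolated vertex has no colour of its own: if it is unmarked, it has weight $x$ when its spin is left and $y$ when its spin is right.}}
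\medskip

By the parity rule, an active boundary of size $0$ is a marked vertex. Discarding it gives $\D(0,\mu;\nu)\simeq\D(\mu;\nu)$. We write $\nu\setminus i$ for the list $\nu$ without its $i$-th entry.

\begin{lemma}\label{lem:step}
Let $p\geq1$, and let the entries of $\mu$ be positive. Peeling the first active boundary is a weight-preserving bijection from $\D(p,\mu;\nu)$ to the disjoint union of:
\begin{enumerate}
\item $\D(p+k-s,\mu;\nu)$ with an extra weight $q_k$, for each $k\geq1$;
\item $\nu_i$ copies of $\D(p+\nu_i-s,\mu;\nu\setminus i)$, for each $i$;
\item $\mu_i$ copies of $\D(\mu\setminus i;\nu,p+\mu_i-s)$, for each $i$;
\item $\D(a,\mu;\nu,b)$, for each $a,b\geq0$ with $a+b=p-s$.
\end{enumerate}
It does not change the set of marked vertices.
\end{lemma}

\begin{proof}
The first three cases are the merges with an internal face, a passive boundary and another active boundary. The new boundary is declared active in the first two cases and passive in the third. A merge preserves the components, their marks and the parity of their numbers of active boundaries. We keep all spins, and these cases are bijective.

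In a split, we must declare one new boundary active, of size $a$, and the other passive, of size $b$. There are three situations.
\begin{itemize}
\item[(a)] The component stays connected, or falls into two pieces which both contain a mark. We declare the left boundary active and keep all spins.
\item[(b)] It falls into two pieces, exactly one of which has no mark. Exactly one choice gives this piece an even number of active boundaries, and we make that choice. The spin of this piece records its side, left or right.
\item[(c)] It falls into two pieces without marks. The component had an even number of active boundaries, so the two pieces together contain an odd number of \emph{other} active boundaries. Hence exactly one choice satisfies the parity rule in both pieces, and we make it. The piece with the new active boundary inherits the spin of the component. The spin of the other piece records its side.
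\end{itemize}
Conversely, take any element of $\D(a,\mu;\nu,b)$ and look at its first active boundary and its last passive boundary. The components containing them tell us which of (a), (b), (c) applies. We then recover which boundary is on the left: it is the active one in (a), and a spin gives the answer in (b) and (c). Drawing the edge back, and restoring the inherited spin in (c), gives a configuration which satisfies the parity rule. The two constructions are inverse to each other.

It remains to check the weights in the bipartite model, where isolated vertices arise only from splits. An unmarked isolated vertex is necessarily declared passive. In both (b) and (c) its spin is then its side, which is also its former colour. So its weight is unchanged.
\end{proof}

\subsection{Following one boundary}

We now iterate Lemma~\ref{lem:step}. The record of this exploration replaces the branch of the peeling tree used in \cite{Con22}.

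\medskip
\noindent\fbox{\parbox{0.97\linewidth}{\textbf{Branches.}
A \emph{step} acts on a list $\nu$ and has an \emph{increment}. There are three kinds.
\begin{itemize}
\item A \emph{face step} $k\geq1$ leaves $\nu$ unchanged. It has increment $k-s$ and weight $q_k$.
\item A \emph{merge step} $(i,j)$, with $1\leq j\leq\nu_i$, deletes the entry $\nu_i$. It has increment $\nu_i-s$.
\item A \emph{split step} $b\geq0$ appends $b$ to $\nu$. It has increment $-b-s$.
\end{itemize}
Merge and split steps have weight $1$. A \emph{branch} is a finite sequence of steps, each acting on the list left by the previous one. Given a starting label, the later \emph{labels} are obtained by adding the increments. For $p\geq1$ and $k\geq0$, we let $\K_{p,k}$ be the set of branches which, started at label $p$, end at label $-k$ and have all their earlier labels positive.}}
\medskip

The essential point is that the available steps depend on the list but not on the label.

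Let $\mathcal X=(\mathcal X_\nu)$ be a family of weighted sets indexed by lists. We define a new family $\K_{p,k}\mathcal X$. Its member of index $\nu$ consists of a branch of $\K_{p,k}$ acting on $\nu$, together with an element of $\mathcal X_{\nu'}$, where $\nu'$ is the final list of the branch. A product $\K_{p,k}\K_{p',k'}$ thus stands for two consecutive branches, the second acting on the list left by the first. A bijection between families means a bijection for every $\nu$. Note that $\mathcal X\simeq\mathcal Y$ implies $\K_{p,k}\mathcal X\simeq\K_{p,k}\mathcal Y$.

We write $\D(\mu)$ for the family $(\D(\mu;\nu))_\nu$, and $\Z=\D(\varnothing)$. A superscript $0$ restricts a family to the configurations without marks.

\begin{proposition}\label{prop:branch}
Let $p\geq1$, and let the entries of $\mu$ be positive. Then
\begin{align}
\D(p,\mu)&\simeq\K_{p,0}\D(\mu)\sqcup\bigsqcup_i\mu_i\,\K_{p,\mu_i}\D(\mu\setminus i),\label{eq:branch}\\
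\D^0(p,\mu)&\simeq\bigsqcup_i\mu_i\,\K_{p,\mu_i}\D^0(\mu\setminus i).\label{eq:branch0}
\end{align}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:step} repeatedly. Record cases 1, 2 and 4 as face, merge and split steps, so that the label is the size of the first active boundary. Each step erases an edge, so the exploration ends, in one of two ways.
\begin{itemize}
\item The size reaches $0$. We discard the resulting marked vertex, and we are left with an element of $\K_{p,0}\D(\mu)$.
\item Case 3 occurs, at some label $\ell\geq1$, with the boundary of size $\mu_i$. It appends $b=\ell+\mu_i-s$ to the list. We record it as the split step $b$, which takes the label to $\ell-b-s=-\mu_i$. We also record one of $\mu_i$ root positions.
\end{itemize}
Conversely, every step from a positive label to a non-negative label is an instance of case 1, 2 or 4. Face and merge steps have increment at least $-1$. So a step from $\ell\geq1$ to $-\mu_i$ must be the split step $\ell+\mu_i-s$, which encodes case~3. Any branch on the right side can therefore be read backwards in exactly one way, using the inverse of Lemma~\ref{lem:step}. This proves \eqref{eq:branch}.

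The first ending requires a marked vertex, and the second preserves all marks. This gives \eqref{eq:branch0}. There are at most $e$ steps, and each costs $O(e)$ operations in either direction, for a search of the components. So the bijections are direct.
\end{proof}

\subsection{Removing the last car}

\begin{lemma}\label{lem:car}
For $p\geq1$ and $k\geq0$,
\[
\K_{p+1,k}=\K_{p,k+1}\sqcup\K_{p,0}\K_{1,k}.
\]
\end{lemma}

\begin{proof}
Take a branch of $\K_{p+1,k}$. If no label equals $1$, lower all labels by one. The same steps then form a branch of $\K_{p,k+1}$. Otherwise, cut at the first label equal to $1$. The first part, with its labels lowered by one, lies in $\K_{p,0}$. The second part lies in $\K_{1,k}$. The inverse raises the labels again and, in the second case, concatenates the two parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use \eqref{eq:branch}, then Lemma~\ref{lem:car}, then \eqref{eq:branch} twice in reverse:
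\begin{equation}\label{eq:D}
\D(p+1)\simeq\K_{p+1,0}\Z=\K_{p,1}\Z\sqcup\K_{p,0}\K_{1,0}\Z\simeq\K_{p,1}\Z\sqcup\K_{p,0}\D(1)\simeq\D(p,1).
\end{equation}
Now take the empty list of passive boundaries. By the parity rule, $\D(p+1;\varnothing)=\M^\bullet_{p+1}$. An element of $\D(p,1;\varnothing)$ is of one of three types:
\begin{itemize}
\item two maps, each with one active boundary and hence with a mark, counted by $\Delta W_p\,\Delta W_1$;
\item one map with at least one mark, counted by $\Delta W_{p,1}$;
\item one map with no mark and with a spin, counted by $2W_{p,1}$.
\end{itemize}
This is the announced bijection, and \eqref{eq:main} follows.
\end{proof}

In contrast with the planar case, a cut need not disconnect the map. Take the torus made of two triangles, one of which is the boundary, and mark its only vertex. Its branch consists of the face step $3$, the split step $1$ and a merge step, with labels $3,4,1,0$. The cut gives two branches, with labels $2,3,0$ and $1,0$. The second one merges with the passive boundary created by the first. The image is therefore a connected planar map, with boundaries of sizes $2$ and $1$ and with two marked vertices.

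\section{``Last car'' decomposition with several boundaries}\label{sec:several}

We now use one more fact: a configuration can be explored from any of its active boundaries.

\subsection{The KP equation}

\begin{proof}[Proof of Theorem~\ref{thm:KP}]
For $p,k\geq1$, exploring from either boundary by means of \eqref{eq:branch0} gives
\begin{equation}\label{eq:swap}
k\,\K_{p,k}\Z^0\simeq\D^0(p,k)\simeq p\,\K_{k,p}\Z^0 .
\end{equation}
Applying \eqref{eq:branch0} twice gives $\D^0(1,1,1,1)\simeq3\K_{1,1}\K_{1,1}\Z^0$. By Lemma~\ref{lem:car},
\begin{equation}\label{eq:four}
\begin{aligned}
\K_{3,1}&=\K_{2,2}\sqcup\K_{2,0}\K_{1,1},&\qquad\K_{2,2}&=\K_{1,3}\sqcup\K_{1,0}\K_{1,2},\\
\K_{2,0}&=\K_{1,1}\sqcup\K_{1,0}\K_{1,0},&\K_{2,1}&=\K_{1,2}\sqcup\K_{1,0}\K_{1,1}.
\end{aligned}
\end{equation}
Substituting the other three relations into the first, we get
\[
\K_{3,1}=\K_{1,3}\sqcup\K_{1,0}\K_{2,1}\sqcup\K_{1,1}\K_{1,1}.
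\]
By \eqref{eq:swap} we have $\K_{2,1}\Z^0\simeq2\K_{1,2}\Z^0$. This holds for every list of passive boundaries, so it can be applied after a branch of $\K_{1,0}$. Hence
\begin{align*}
(\K_{3,1}\sqcup\K_{1,3})\Z^0&\simeq\big(2\K_{1,3}\sqcup2\K_{1,0}\K_{1,2}\sqcup\K_{1,1}\K_{1,1}\big)\Z^0\\
&=\big(2\K_{2,2}\sqcup\K_{1,1}\K_{1,1}\big)\Z^0 .
\end{align*}
Take three copies of this bijection. By \eqref{eq:swap}, we have $3\K_{3,1}\Z^0\simeq3\D^0(3,1)$, $3\K_{1,3}\Z^0\simeq\D^0(3,1)$ and $6\K_{2,2}\Z^0\simeq3\D^0(2,2)$. Therefore
\[
4\D^0(3,1)\simeq3\D^0(2,2)\sqcup\D^0(1,1,1,1).
\]
Finally, take the empty list of passive boundaries and apply the parity rule.
\begin{itemize}
\item An element of $\D^0(p,k;\varnothing)$ is a connected map with a spin, so this set is $2\M_{p,k}$.
\item An element of $\D^0(1,1,1,1;\varnothing)$ is either connected or made of two maps with two boundaries each. In the second case there are three pairings of the boundaries and four choices of spins. So this set is $2\M_{1,1,1,1}\sqcup12(\M_{1,1}\times\M_{1,1})$.
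\end{itemize}
We have composed a bounded number of explorations and inverse explorations, so the bijection is direct.
\end{proof}

\subsection{The Toda equations}

We prove \eqref{eq:toda}. By \eqref{eq:branch} and \eqref{eq:D},
\begin{align*}
\D(1,2)&\simeq\K_{1,0}\D(1,1)\sqcup2\K_{1,2}\Z,\\
\D(1,1,1)&\simeq\K_{1,0}\D(1,1)\sqcup2\K_{1,1}\D(1).
\end{align*}
Exploring from the boundary of size $2$ instead, and using \eqref{eq:four}, we find
\begin{align*}
\D(2,1)&\simeq\K_{2,0}\D(1)\sqcup\K_{2,1}\Z\\
&=\K_{1,0}\big(\K_{1,0}\D(1)\sqcup\K_{1,1}\Z\big)\sqcup\K_{1,1}\D(1)\sqcup\K_{1,2}\Z\\
&\simeq\K_{1,0}\D(1,1)\sqcup\K_{1,1}\D(1)\sqcup\K_{1,2}\Z .
\end{align*}
Thus $2\D(2,1)\simeq\D(1,2)\sqcup\D(1,1,1)$. In particular, $\D(1,2;\varnothing)$ and $\D(1,1,1;\varnothing)$ have the same generating series.

Write $\partial=\partial_{q_1}$, $S=\Delta W_1$, $R=W_{1,1}$ and $P=W_{1,2}$, so that $\partial R=W_{1,1,1}$ and $\partial S=\Delta R$. Sorting configurations by their components, the equality just obtained reads
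\[
S\,\Delta W_2+P+P^+=S^3+3S(R+R^+)+\partial R^+-\partial R .
\]
Equation \eqref{eq:main} with $p=1$ is $\Delta W_2=S^2+R+R^+$. We substitute it in the last display, and we also apply $\partial$ to it. This gives
\begin{align*}
P^++P&=2S(R^++R)+\partial R^+-\partial R,\\
P^+-P&=2S(R^+-R)+\partial R^++\partial R .
\end{align*}
The difference of these lines gives $P=2SR-\partial R$. Their sum, shifted by $-1$, gives $P=2S^-R+\partial R$. Therefore
\begin{equation}\label{eq:RS}
P=R(S+S^-),\qquad\partial R=R(S-S^-),
\end{equation}
which is \eqref{eq:toda}.

In the bipartite model, collapsing the boundary shows that $W_1=xy+B$, where $B$ counts rooted bipartite maps. By \eqref{eq:local}, $W_{1,1}=xy+(\E+1)B$ and $W_{1,1,1}=2xy+(\E+2)(\E+1)B$. The second equation of \eqref{eq:toda} becomes
\[
\E(\E+1)B=\big(xy+(\E+1)B\big)\big(B^+-2B+B^-\big),
\]
which for $y=x$ is the formula of \cite{Lou21}.

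\subsection{A closed recurrence for prescribed degrees}

\begin{proof}[End of the proof of Theorem~\ref{thm:toda}]
We work in the general model. A boundary of size $2$ is either glued to itself, which gives the term $x^2$ of $W_2$, or collapses to the root edge of a map. The first line of \eqref{eq:system} follows from \eqref{eq:toda} and \eqref{eq:local}, and the third line is \eqref{eq:main} with $p=1$. For the second line, apply $\partial$ to the first equation of \eqref{eq:RS}:
\begin{align*}
2\,\E R=W_{1,1,2}&=(\partial R)(S+S^-)+R(R^+-R^-)\\
&=R\big(S^2-(S^-)^2+R^+-R^-\big)=R\big(\Delta W_2-\Delta W_2^-\big).
\end{align*}

We turn to the recursion. Without internal faces, $(W_1,W_{1,1},W_2)=(0,x,x^2)$. For a planar map with one internal face, peeling the boundaries of size $1$ leaves a plane tree, so that
\begin{equation}\label{eq:init}
[q_{2m+1}x^{m+1}]W_1=\frac1{m+1}\binom{2m}{m},\qquad[q_{2m}x^m]W_{1,1}=\binom{2m-1}{m}.
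\end{equation}
Fix a monomial of degree $n\geq1$ in the $q_k$, and let $A(x)$, $B(x)$, $C(x)$ be its coefficients in $W_1$, $W_{1,1}$, $W_2$. Call a quantity \emph{known} if it involves only the coefficients of proper divisors of this monomial.
\begin{itemize}
\item Let $e$ be the number of edges of the maps counted by $A$. By the first line of \eqref{eq:system}, $2eA-x(A^+-A^-)$ is known. Its coefficient of $x^v$ is $2(e-v)[x^v]A$ plus a combination of higher coefficients of $A$. For a map of genus $g$ with $v$ vertices, Euler's formula gives $e-v=n-1+2g$.
\item Since $W_1$ has no constant term, the third line shows that $\Delta C-B-B^+$ is known. Hence so is $(C^+-2C+C^-)-(B^+-B^-)$. Let now $e$ be the number of edges of the maps counted by $B$. By the second line, $2(e-1)B-x(B^+-B^-)$ is known. Here the diagonal coefficient is $2(e-1-v)$, and Euler's formula gives $e-1-v=n-1+2g$.
\end{itemize}
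The factor $n-1+2g$ vanishes only when $n=1$ and $g=0$, and that case is covered by \eqref{eq:init}. So $A$ and $B$ are determined by induction on the genus. Then $\Delta C$ is determined, and so is $C$ because $C(0)=0$.
\end{proof}

\subsection{The whole Toda hierarchy}

The higher equations need no further bijection. Let $\Lambda$ be the shift $F\mapsto F^+$, put $L=\Lambda+S+R\Lambda^{-1}$, and write $L^p=\sum_ja_{p,j}\Lambda^j$. Let $(L^p)_{<0}$ and $(L^p)_{\geq0}$ be the parts of this sum with $j<0$ and $j\geq0$. The next statement is usually proved with orthogonal polynomials \cite{GMMMO91}.

\begin{proposition}
In both models and for all $p\geq1$, we have $\Delta W_p=a_{p,0}$, $W_{p,1}=a_{p,-1}$ and $p\,\partial_{q_p}L=[L,(L^p)_{<0}]$.
\end{proposition}

\begin{proof}
The coefficient $a_{p,j}$ is a sum over weighted Motzkin paths, and reversing the paths gives $a_{p,-1}=R\,a_{p,1}^-$. From $L^{p+1}=L^pL$ we then get
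\[
a_{p+1,0}=S\,a_{p,0}+a_{p,-1}+a_{p,-1}^+ .
\]
The relations $\partial S=\Delta R$ and $\partial R=R(S-S^-)$ say that $\partial L=[L,R\Lambda^{-1}]$. So $\partial L^p=[L^p,R\Lambda^{-1}]$, which gives $\partial a_{p,0}=\Delta a_{p,-1}$ and $\partial a_{p,-1}=R(a_{p,0}-a_{p,0}^-)$.

Suppose that $a_{p,0}=\Delta W_p$, which holds for $p=1$. Applying $\partial$ gives $\Delta a_{p,-1}=\Delta W_{p,1}$. Both $a_{p,-1}$ and $W_{p,1}$ vanish at $x=0$, so they are equal. Then \eqref{eq:main} gives $a_{p+1,0}=\Delta W_{p+1}$, which completes the induction.

Finally, $p\,\partial_{q_p}S=\Delta a_{p,-1}$ and $p\,\partial_{q_p}R=\partial a_{p,-1}=R(a_{p,0}-a_{p,0}^-)$. These are the coefficients of $\Lambda^0$ and $\Lambda^{-1}$ in $[L,(L^p)_{<0}]=[(L^p)_{\geq0},L]$, and this operator has no other terms.
\end{proof}

\section{Quadrangulations and triangulations}\label{sec:rec}

It remains to remove the boundaries. The local operations used for this are classical, see \cite{GJ08,CC15}. We number the edges and faces of a rooted map by a fixed traversal, so that choosing one of them amounts to choosing an integer. Let $\cQ_n$ and $\cT_n$ be the sets counted by $Q_n$ and $T_n$.

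\subsection{Quadrangulations}

In the bipartite model, let $\M^{[n]}_\bp$ consist of the maps of $\M_\bp$ with exactly $n$ internal faces, all of them quadrangles. It is empty for $n<0$. Collapsing the boundary gives $\M_1^{[n]}\simeq\cQ_n$, and the maps of $\M_1^{[n]}$ have $2n+1$ edges. For $n\geq1$, viewing the root face as a boundary gives $\M_2^{[n-1]}=\cQ_n$. The two operations behind \eqref{eq:local} then yield
\begin{align*}
\M_{1,1}^{[n]}&\simeq(2n+1)\cQ_n,&\M_{1,1,1,1}^{[n-2]}&\simeq(2n-3)(2n-2)(2n-1)\cQ_{n-2},\\
\M_{2,2}^{[n-2]}&\simeq2(n-1)\cQ_n,&\M_{3,1}^{[n-2]}&\simeq(2n-1)\M_3^{[n-2]}.
\end{align*}

Equation \eqref{eq:quad} is now the part of \eqref{eq:main}, for $p=1$, with $n-1$ internal quadrangles. Let $c_m$ be the number of rooted planar quadrangulations with $m$ vertices, which is the leading coefficient of $Q_{m-2}(x,x)$. The leading terms of \eqref{eq:quad} give
\[
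m\,c_m=\sum_{k=2}^{m-1}k(m+1-k)c_kc_{m+1-k}+(4m-10)c_{m-1},
\]
which is \cite[Theorem~1]{Con22}.

Peeling the root edge of a quadrangulation either reveals a second face or detaches a white or black leaf. So $\cQ_n\simeq\M_3^{[n-2]}\sqcup(x+y)\cQ_{n-1}$, where $x+y$ stands for a set with two elements of weights $x$ and $y$. Take $8(2n-1)$ copies of this bijection and apply Theorem~\ref{thm:KP} to $8\M_{3,1}^{[n-2]}$. If $\mathcal R_n$ is the set described by the right side of \eqref{eq:CC}, we obtain
\begin{equation}\label{eq:CCdirect}
8(2n-1)\cQ_n\;\simeq\;12(n-1)\cQ_n\sqcup4\mathcal R_n .
\end{equation}

\subsection{Triangulations}

In the general model, let $\M^{[n]}_\bp$ now consist of the maps with exactly $n$ internal faces, all of them triangles. Collapsing the boundary gives $\M_2^{[2n]}\simeq\cT_n$. A boundary of size $1$ is glued to a triangle, unless the map is a single loop, and peeling it produces a boundary of size $2$. In particular $\M_1^{[2n+1]}\simeq\cT_n$. The maps of $\M_2^{[2n]}$ and $\M_1^{[2n+1]}$ have $3n+1$ and $3n+2$ edges respectively.

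Put $\cU_n=\M_{1,1}^{[2n]}$. The set $\cU_0$ consists of the single loop, of weight $x$. For $n\geq1$,
\begin{align*}
\cU_n&\simeq\M_{2,1}^{[2n-1]}\simeq2(3n-1)\cT_{n-1},\\
\M_{3,1}^{[2n]}&\simeq3(2n+1)\cT_n,\qquad\qquad\M_{2,2}^{[2n]}\simeq2(3n+1)\cT_n,\\
\M_{1,1,1,1}^{[2n]}&\simeq\M_{2,1,1,1}^{[2n-1]}\simeq6n\,\M_{1,1,1}^{[2n-1]}\simeq6n\,\M_{2,1,1}^{[2n-2]}\simeq12n(3n-2)\,\cU_{n-1}.
\end{align*}
Thus $\cU_n$ is counted by $U_n$, and \eqref{eq:tri} is the part of the first line of \eqref{eq:system} with $2n+1$ triangles. If $t_m$ counts rooted planar triangulations with $m$ vertices, the leading terms of \eqref{eq:tri} give
\[
(m-2)t_m=\sum_{k=2}^{m-1}(3k-4)(m+1-k)t_kt_{m+1-k},
\]
which is \cite[Theorem~2]{Con22}.

If $\mathcal R'_n$ is the set described by the right side of \eqref{eq:GJ}, Theorem~\ref{thm:KP} with $2n$ internal triangles becomes
\begin{equation}\label{eq:GJdirect}
24(2n+1)\cT_n\;\simeq\;12(3n+1)\cT_n\sqcup12\mathcal R'_n .
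\end{equation}

\subsection{Cancellation and random generation}

The direct bijections \eqref{eq:CCdirect} and \eqref{eq:GJdirect} already prove \eqref{eq:CC} and \eqref{eq:GJ}. To remove the copies that appear on both sides we use a standard argument, the simplest case of the involution principle \cite{GM81}.

\begin{lemma}\label{lem:cancel}
Let $\Phi:\mathcal A\sqcup\mathcal C\to\mathcal B\sqcup\mathcal C$ be a bijection between finite sets. Applying $\Phi$ repeatedly until the result lies in $\mathcal B$ defines a bijection from $\mathcal A$ to $\mathcal B$. The total number of applications, over all elements of $\mathcal A$, is at most $|\mathcal A|+|\mathcal C|$. The same bound holds for the inverse.
\end{lemma}

\begin{proof}
Draw an arrow from each element to its image. An element of $\mathcal A$ has only an outgoing arrow, an element of $\mathcal B$ has only an incoming arrow, and an element of $\mathcal C$ has one of each. So the graph consists of disjoint paths from $\mathcal A$ to $\mathcal B$ and of cycles in $\mathcal C$. It has $|\mathcal A|+|\mathcal C|$ arrows.
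\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Restrict \eqref{eq:CCdirect} to the objects of a given weight, and apply Lemma~\ref{lem:cancel} with $\mathcal A=4(n+1)\cQ_n$ and $\mathcal C=12(n-1)\cQ_n$. Do the same in \eqref{eq:GJdirect} with $\mathcal A=12(n+1)\cT_n$ and $\mathcal C=12(3n+1)\cT_n$. The average number of iterations is at most $2(2n-1)/(n+1)$ in the first case and $2(2n+1)/(n+1)$ in the second. Both are less than $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
We use the recursive method of random generation \cite{NW78}. First compute $T_0,\dots,T_n$ from \eqref{eq:GJ}. This takes $O(n^4)$ arithmetic operations on integers with $O(n\log n)$ bits. The case $n=0$ is trivial. For $n\geq1$, we sample a triangulation with $v=n+2-2g$ vertices as follows.
\begin{enumerate}
\item The coefficient of $x^v$ in the right side of \eqref{eq:GJ} is a sum of $O(n^2)$ non-negative terms. Choose one of them with probability proportional to its value.
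\item This term involves at most two triangulations, with prescribed numbers of faces and vertices. Sample them independently by recursive calls, and choose the index of the copy uniformly. The result is uniform among the elements of $12\mathcal R'_n$ of weight $x^v$.
\item Apply the inverse of the bijection of Theorem~\ref{thm:rec}, and forget the index of the copy in $12(n+1)\cT_n$.
\end{enumerate}
By induction, the output is uniform. The input of step~3 is uniform, so Lemma~\ref{lem:cancel} shows that this step uses fewer than $4$ iterations on average. Each iteration costs $O(n^2)$ and makes no recursive call.

A call with parameter $n$ makes either at most one call with parameter smaller than $n$, or two calls whose parameters add up to $n-2$. So there are at most $n$ calls with a positive parameter. After the precomputation, the expected cost is $O(n^3)$ operations on integers of polynomial length.

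For bipartite quadrangulations we use \eqref{eq:CC} with $y=x$ in the same way. Tutte's bijection, recalled in \cite{CC15}, turns a rooted bipartite quadrangulation with $n$ faces into a rooted map with $n$ edges and the same genus.
\end{proof}

\section{Comments and perspectives}

\paragraph{Removing the iteration.}
The bijections of Theorems~\ref{thm:main} and~\ref{thm:KP}, as well as \eqref{eq:CCdirect} and \eqref{eq:GJdirect}, involve no subtraction. Theorem~\ref{thm:rec} involves one cancellation, and it applies to a constant number of copies of each side. We control its cost on average, and we do not prove a polynomial bound in the worst case. It would be interesting to avoid this iteration, as Louf \cite{Lou19} does for planar triangulations.

\paragraph{Sampling with other degrees.}
Theorem~\ref{thm:toda} is deduced from bijections by algebraic manipulations, and we do not claim a sampler for general $d$-angulations. To obtain one along these lines, one would have to compare the sizes of the sets cancelled in Section~\ref{sec:several} with those of the sets to be sampled.

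\paragraph{Other models of maps.}
On non-orientable surfaces, a side can be glued with a twist to any other side of the same boundary. The number of such steps depends on the label, so Lemma~\ref{lem:car} does not apply as it stands. We leave open whether a modified decomposition exists there, or for constellations.

\begin{thebibliography}{99}

\bibitem{Bon26}
{\sc V.~Bonzom}, {\em Differential equations for bipartite maps with bounded face degrees}, arXiv:2608.10772, (2026).

\bibitem{BGM26}
{\sc G.~Borot, A.~Giacchetto, and L.~Merkens}, {\em A bijective topological recursion for maps}, arXiv:2608.00117, (2026).

\bibitem{Bud16}
{\sc T.~Budd}, {\em The peeling process of infinite Boltzmann planar maps}, Electron. J. Combin., 23 (2016), Paper 1.28.

\bibitem{BL21}
{\sc T.~Budzinski and B.~Louf}, {\em Local limits of uniform triangulations in high genus}, Invent. Math., 223 (2021), pp.~1--47.

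\bibitem{CC15}
{\sc S.~R. Carrell and G.~Chapuy}, {\em Simple recurrence formulas to count maps on orientable surfaces}, J. Combin. Theory Ser. A, 133 (2015), pp.~58--75.

\bibitem{CD22}
{\sc G.~Chapuy and M.~Do\l\k{e}ga}, {\em Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions}, Adv. Math., 409 (2022), 108645.

\bibitem{CFF13}
{\sc G.~Chapuy, V.~F\'eray, and \'E.~Fusy}, {\em A simple model of trees for unicellular maps}, J. Combin. Theory Ser. A, 120 (2013), pp.~2064--2092.

\bibitem{Con22}
{\sc A.~Contat}, {\em Last car decomposition of planar maps}, arXiv:2205.10285, (2022).

\bibitem{GM81}
{\sc A.~M. Garsia and S.~C. Milne}, {\em A Rogers--Ramanujan bijection}, J. Combin. Theory Ser. A, 31 (1981), pp.~289--339.

\bibitem{GMMMO91}
{\sc A.~Gerasimov, A.~Marshakov, A.~Mironov, A.~Morozov, and A.~Orlov}, {\em Matrix models of two-dimensional gravity and Toda theory}, Nuclear Phys. B, 357 (1991), pp.~565--618.

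\bibitem{GJ08}
{\sc I.~P. Goulden and D.~M. Jackson}, {\em The KP hierarchy, branched covers, and triangulations}, Adv. Math., 219 (2008), pp.~932--951.

\bibitem{Hir04}
{\sc R.~Hirota}, {\em The Direct Method in Soliton Theory}, Cambridge University Press, 2004.

\bibitem{LP16}
{\sc M.-L. Lackner and A.~Panholzer}, {\em Parking functions for mappings}, J. Combin. Theory Ser. A, 142 (2016), pp.~1--28.

\bibitem{Lou19}
{\sc B.~Louf}, {\em A new family of bijections for planar maps}, J. Combin. Theory Ser. A, 168 (2019), pp.~374--395.

\bibitem{Lou21}
{\sc B.~Louf}, {\em Simple formulas for constellations and bipartite maps with prescribed degrees}, Canad. J. Math., 73 (2021), pp.~160--176.

\bibitem{NW78}
{\sc A.~Nijenhuis and H.~S. Wilf}, {\em Combinatorial Algorithms}, 2nd ed., Academic Press, 1978.

\bibitem{Sch25}
{\sc J.~Schabanel}, {\em Slit-slide-sew bijections for planar bipartite maps with prescribed degree}, arXiv:2502.07582, (2025).

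\bibitem{Tut63}
{\sc W.~T. Tutte}, {\em A census of planar maps}, Canad. J. Math., 15 (1963), pp.~249--271.

\bibitem{WL72}
{\sc T.~R.~S. Walsh and A.~B. Lehman}, {\em Counting rooted maps by genus. I}, J. Combin. Theory Ser. B, 13 (1972), pp.~192--218.

\end{thebibliography}
\end{document}
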